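\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cond}[1]{\vskip0.2cm\noindent\textbf{#1}}

\begin{document}
\title[Dyson's singularity on a strip]{Dyson's singularity for random operators\\ on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a block Jacobi operator with bounded i.i.d.\ coefficients on a strip
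of any finite width, and let $\cN$ be its density of states. Suppose that one
pair of Lyapunov exponents vanishes at energy zero, as happens at the transition
points of the five topological symmetry classes of disordered wires. Under
algebraic conditions on the transfer matrices we prove Dyson's law in its local
form: $\cN([a\varepsilon,b\varepsilon])\sim\sigma^2\log(b/a)\,|\log\varepsilon|^{-3}$
as $\varepsilon\to0$, where $\sigma^2$ is the variance attached to the vanishing
exponent. The disorder may be strong and may have atoms. For the random hopping
model on $\mathbb Z\times\{1,\dots,d\}$ this establishes the predicted even--odd
effect: the singularity is present for every odd $d\ge3$ and absent for every
even $d$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be one of $\R$, $\mathbb C$ and the quaternions $\mathbb H$, and let
$d\ge1$. Matrices act on the left and scalars on the right. Dimensions, ranks
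and multiplicities are counted over $\K$. On $\ell^2(\mathbb Z;\K^d)$ consider
the self-adjoint operator
\[
(H\psi)_k=A_{k+1}\psi_{k+1}+V_k\psi_k+A_k^*\psi_{k-1},
\]
where the $d\times d$ matrices $A_k$ are invertible and the $V_k$ are Hermitian.
Fix $p\ge2$, group the layers $k$ into cells, and suppose that
$\omega_n=(A_k,V_k)_{p(n-1)<k\le pn}$, $n\in\mathbb Z$, is an i.i.d.\ sequence.
Denote by $H_L$ the restriction of $H$ to the cells $1,\dots,L$. The density of
states per cell $\cN$ is the weak limit of the mean eigenvalue counting measure
of $H_L$ divided by $L$.

Dyson \cite{Dy} solved a one-channel chain with Gamma distributed couplings.
In the present variables, he found that its density of states diverges at zero
like
\begin{equation}\label{dyson}
\frac{\mathrm{const}}{|E|\,\bigl|\log|E|\bigr|^{3}}.
\end{equation}
Our aim is to prove this law for any number of channels and for general
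disorder. Since $\cN$ need not have a density, we state it for the intervals
$[a\varepsilon,b\varepsilon]$ with $a$ and $b$ fixed.

The universality of \eqref{dyson} for $d=1$ was argued by Theodorou and Cohen
\cite{TC} and by Eggarter and Riedinger \cite{ER}. For coupled chains with
random hopping, Brouwer, Mudry and Furusaki \cite{BMF} found, from a
Fokker--Planck equation for weak disorder, that \eqref{dyson} holds when the
number of chains is odd and fails when it is even. The same singularity is
predicted at the critical points of wires in all five classes AIII, BDI, CII, D
and DIII; see Titov, Brouwer, Furusaki and Mudry \cite{TBFM}, Motrunich, Damle
and Huse \cite{MDH}, and Gruzberg, Read and Vishveshwara \cite{GRV}.

The rigorous results closest to ours concern $2\times2$ transfer matrices.
Kotowski and Vir\'ag \cite{KV} proved the integrated form
$\cN((0,\varepsilon])\sim c|\log\varepsilon|^{-2}$. De Moor, Sadel and
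Schulz-Baldes \cite{DSS} obtained it with an error $O(|\log\varepsilon|^{-3})$,
which is the size of the mass of $[\varepsilon,2\varepsilon]$. For disorder with
a density, Collin, Giacomin, Greenblatt and Hu \cite{CGGH} gave a sharp
expansion of a Lyapunov exponent that corresponds to imaginary energies. On
chiral strips, localization away from zero energy was proved by Shapiro
\cite{Sh}. We know of no proof of \eqref{dyson} for several coupled channels,
even in the integrated form, nor of the local form for one channel with general
non-lattice disorder.

Our conditions are expressed through the transfer matrices at energy zero,
\[
T_k=\begin{pmatrix}-V_kA_k^{-1}&-A_k^*\\A_k^{-1}&0\end{pmatrix},
\qquad g_n=T_{pn}\cdots T_{p(n-1)+1}.
\]
They satisfy $T_k^*\cJ T_k=\cJ$, where
$\cJ=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $\mu$ be
the law of $g_1$, and let $G$ be the real Zariski closure of the semigroup
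generated by $\supp\mu$.

\cond{P1.} \textit{The norms of $A_k$, $A_k^{-1}$ and $V_k$ are bounded by a
constant.}

\cond{P2.} \textit{The group $G$ is Zariski connected and reductive.}
\vskip0.2cm

Let $\fa$ be a Cartan subspace of the Lie algebra $\mathfrak g$ of $G$, and let
$\gamma\in\fa$ be the Lyapunov vector of $\mu$. The space $\K^{2d}$ is a sum of
weight spaces of $\fa$. The $2d$ Lyapunov exponents of $g_n\cdots g_1$ are the
values of the weights at $\gamma$. Since $G$ preserves $\cJ$, the weights come
in opposite pairs.

\cond{P3 (Criticality).} \textit{Exactly two Lyapunov exponents vanish, and the
corresponding weights are $\chi$ and $-\chi$ with $\chi\ne0$.}
\vskip0.2cm

Denote by $\lambda(g)\in\fa$ the Jordan projection of $g\in G$. Recall that $g$
is called loxodromic if $\lambda(g)$ lies in the open Weyl chamber.

\cond{P4 (Non-arithmeticity).} \textit{There are no $a,b\in\R$ such that
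$\chi(\lambda(g))\in na+b\mathbb Z$ for all $n\ge1$ and all loxodromic
$g\in(\supp\mu)^n$.}
\vskip0.2cm

For the one-channel hopping model, \textbf{P4} says that the logarithm of the
hopping amplitude has a non-lattice law. For coupled channels it is usually
automatic; see Lemma \ref{auto}. In the Appendix we check all four conditions
for the hopping model on a strip of odd width.

Under \textbf{P1--P4} we show in Theorem \ref{main} that, for $0<a<b$,
\[
\cN([a\varepsilon,b\varepsilon])=\frac{\sigma^2\log(b/a)}{|\log\varepsilon|^3}\,(1+o(1))
\quad\text{as }\varepsilon\to0 .
\]

The one-channel proofs follow a scalar phase or Riccati variable. On a strip
this variable is a matrix, and the critical direction lies in the middle of the
Lyapunov spectrum. We use instead the method by which Grama, Le Page and
Peign\'e \cite{GLP} studied exit times for products of random matrices. They
write the logarithm of the norm as a Markov walk and solve a Poisson equation to
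replace the walk by a martingale with a \emph{bounded} error. Optional stopping
then produces a harmonic function of linear growth, and comparison with Brownian
motion supplies the constants. We apply this method to the walk attached to
$\chi$. The link with the spectrum is that each small eigenvalue comes from a
long rise or fall of that walk. This picture is taken from Fisher's
renormalization group \cite{Fi}. The rises and falls are the slopes of Neveu and
Pitman \cite{NP}, whose spectral meaning appears in Bovier and Faggionato
\cite{BF} and in \cite{KV}. Two further steps are needed here. The first is a
reduction of the strip to a chain of slopes, with relative error $o(1)$ in the
eigenvalues. The second is a local limit theorem for the entries of that chain.

The letters $c,C$ denote positive constants which depend only on the law of
$\omega_1$ and may change from line to line. We use the parameter
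$\Gamma=|\log\varepsilon|$, and call a quantity \emph{negligible} if it is
$O(\Gamma^{-k})$ for every $k$. An event is negligible if its probability is.
For a Hermitian matrix $\mathsf A$, the number of its eigenvalues in a set $I$
is $n(\mathsf A,I)$. We put $\cF_n=\sigma(\omega_k:k\le n)$.

\section{Main results}

Let $G=\mathbf K\exp(\fa)\mathbf N$ be an Iwasawa decomposition and $\mathbf M$
the centralizer of $\fa$ in $\mathbf K$. Let $P=\mathbf M\exp(\fa)\mathbf N$, and
let $P^-$ be the opposite parabolic subgroup. The flag varieties $\X=G/P$ and
$\X^-=G/P^-$ are compact, and we give them Riemannian distances. The Iwasawa
cocycle $\rho:G\times\X\to\fa$ is defined by
\[
gk\in\mathbf K\exp(\rho(g,kP))\mathbf N,\qquad k\in\mathbf K .
\]
The Markov chain $\eta_n=g_n\eta_{n-1}$ on $\X$ has a unique stationary measure
$\nu$, and $\gamma=\iint\rho\,d\mu\,d\nu$. Under \textbf{P3} the Markov walk
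\[
S_0=0,\qquad S_n=\sum_{k=1}^n\chi(\rho(g_k,\eta_{k-1}))
\]
is centered. Its asymptotic variance $\sigma^2=\lim n^{-1}\E S_n^2$ exists, and
it is positive under \textbf{P4} (Lemma \ref{twist}).

\begin{theorem}\label{main}
Assume \textbf{P1--P4}. For all $0<a<b$,
\[
\lim_{\varepsilon\to0}|\log\varepsilon|^3\,\cN([a\varepsilon,b\varepsilon])
=\lim_{\varepsilon\to0}|\log\varepsilon|^3\,\cN([-b\varepsilon,-a\varepsilon])
=\sigma^2\log\frac ba .
\]
\end{theorem}

The theorem gives the integrated law. It also gives the specific heat of the
associated Fermi gas at low temperature $T$.

\begin{corollary}\label{heat}
Assume \textbf{P1--P4}. As $\varepsilon\to0$ and $T\to0$,
\[
\cN((0,\varepsilon])\sim\frac{\sigma^2}{2|\log\varepsilon|^2},\qquad
\int\frac{(E/2T)^2}{\cosh^2(E/2T)}\,\cN(dE)\sim\frac{2\sigma^2\log2}{|\log T|^3}.
\]
\end{corollary}

Away from criticality there is no logarithmic singularity. We include this
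simpler fact for comparison.

\begin{theorem}\label{holder}
Assume \textbf{P1}, \textbf{P2} and that no Lyapunov exponent vanishes. Then
$\cN([-\varepsilon,\varepsilon])\le C\varepsilon^c$ for all $\varepsilon>0$.
\end{theorem}

The three chiral classes have transfer groups $GL_d(\K)$, acting by
$g\mapsto\operatorname{diag}(g,(g^*)^{-1})$. Classes D and DIII have the groups
$SO(d,d)$, with $\K=\mathbb C$, and $SO(2d,\mathbb C)$, with $\K=\mathbb H$.
Operators in these classes are described in the Appendix.

\begin{theorem}\label{classes}
Assume \textbf{P1}, that $d\ge2$, and that $G$ is one of these five groups. If
some Lyapunov exponent vanishes, then the conclusions of Theorem \ref{main} and
Corollary \ref{heat} hold with $\sigma>0$. Otherwise that of Theorem
\ref{holder} holds.
\end{theorem}

Our last statement has no algebraic hypothesis. It applies, for example, to
weights taking two values.

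\begin{theorem}\label{strip}
Let $H$ be the weighted adjacency operator of the nearest neighbour graph
$\mathbb Z\times\{1,\dots,d\}$. Suppose that the edge weights are i.i.d.,
non-constant, and supported in a compact subset of $(0,\infty)$. Take $p=2$.

\noindent 1. If $d\ge3$ is odd, the conclusions of Theorem \ref{main} and
Corollary \ref{heat} hold with $\sigma>0$. They also hold for $d=1$ if the
logarithm of a weight has a non-lattice law, with $\sigma^2$ equal to twice the
variance of that logarithm.

\noindent 2. If $d$ is even, then $\cN([-\varepsilon,\varepsilon])\le C\varepsilon^c$.
\end{theorem}

We do not treat several pairs of vanishing exponents, and we make no claim about
pointwise values of a density.

\section{Flag variety and spectral gap conditions}

Under \textbf{P1} and \textbf{P2} the following three facts are known. They are
due to Le Page, Guivarc'h, Raugi, Goldsheid and Margulis. We use them in the
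form given by Benoist and Quint \cite[Chapters 10, 13 and 14]{BQ}.

\cond{M1 (Contraction).} \textit{There is $\alpha\in(0,1)$ such that, for all
$\eta,\eta'\in\X$,}
\[
\E\,\dist(g_n\cdots g_1\eta,\,g_n\cdots g_1\eta')^\alpha
\le Ce^{-cn}\dist(\eta,\eta')^\alpha .
\]
\textit{The same holds for the matrices $g_k^{-1}$ acting on $\X^-$.}

\cond{M2 (Simplicity).} \textit{The vector $\gamma$ lies in the open Weyl chamber.}
\vskip0.2cm

Fix $\eta_*\in\X$ and $\zeta_*\in\X^-$. By \textbf{M1} the limits
\begin{equation}\label{flags}
\eta_n=\lim_{k\to\infty}g_n\cdots g_{n-k}\,\eta_*,\qquad
\zeta_n=\lim_{k\to\infty}g_{n+1}^{-1}\cdots g_{n+k}^{-1}\,\zeta_*
\end{equation}
exist a.s. They satisfy $\eta_n=g_n\eta_{n-1}$ and $\zeta_n=g_n\zeta_{n-1}$, and
$\eta_n$ is $\cF_n$-measurable and independent of $\zeta_n$. From now on
$(\eta_n)$ is this stationary chain, unless an initial flag is prescribed. Let
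$\delta(\eta,\zeta)$ be the minimum of $1$ and the distance from $(\eta,\zeta)$
to the complement of the open orbit $G\cdot(P,P^-)$.

\cond{M3 (Regularity).} \textit{For $t>0$, $\ \P(\delta(\eta_0,\zeta_0)\le t)\le Ct^c$.}
\vskip0.2cm

We also recall that a loxodromic element $g$ of the semigroup generated by
$\supp\mu$ has an attracting fixed point $\eta_g\in\supp\nu$, and that
$\rho(g,\eta_g)=\lambda(g)$.

\begin{lemma}\label{auto}
If $\chi$ does not vanish identically on $\fa\cap[\mathfrak g,\mathfrak g]$,
then \textbf{P4} holds.
\end{lemma}

\begin{proof}
By a theorem of Benoist (\cite{Be}; see \cite[Chapter 7]{BQ}), the vectors
$\lambda(gg')-\lambda(g)-\lambda(g')$, with $g,g',gg'$ loxodromic in a Zariski
dense semigroup, generate a dense subgroup of
$\fa\cap[\mathfrak g,\mathfrak g]$. If \textbf{P4} failed, $\chi$ would map all
these vectors into $b\mathbb Z$.
\end{proof}

On the space of $\alpha$-H\"older functions on $\X$, with norm
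$\|\cdot\|_\alpha$, define
\[
\mathbf P_\xi f(\eta)=\int e^{i\xi\chi(\rho(g,\eta))}f(g\eta)\,\mu(dg),
\qquad \mathbf P=\mathbf P_0 .
\]

\begin{lemma}\label{twist}
Assume \textbf{P1--P4}. Then $\sigma>0$, and for every $R>0$ there are
$C_R,c_R>0$ such that $\|\mathbf P_\xi^n\|\le C_Re^{-c_Rn\xi^2}$ for all
$n\ge1$ and $|\xi|\le R$.
\end{lemma}

\begin{proof}
We use standard consequences of \textbf{M1} (\cite{LP}, \cite[Chapters 11 and
15]{BQ}). The operators $\mathbf P_\xi$ depend analytically on $\xi$, have
spectral radius at most $1$, and have essential spectral radius less than $1$.
For small $\xi$ they have a simple leading eigenvalue
$1-\sigma^2\xi^2/2+O(|\xi|^3)$, separated from the rest of the spectrum. Finally,
if $\sigma=0$, then $\chi\circ\rho$ is a continuous coboundary on
$\supp\mu\times\supp\nu$.

In the last case, evaluation at $\eta_g$ gives $\chi(\lambda(g))=0$ for all
loxodromic words $g$, contrary to \textbf{P4}. Hence $\sigma>0$, and the bound
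holds for small $\xi$.

By compactness it remains to exclude $\mathbf P_\xi f=e^{i\theta}f$ with
$\xi\ne0$ and $f\ne0$. In that case $|f|\le\mathbf P^n|f|\to\nu(|f|)$, so $|f|$
is a positive constant on $\supp\nu$. Equality in the triangle inequality gives
$e^{i\xi\chi(\rho(g,\eta))}f(g\eta)=e^{i\theta}f(\eta)$ on
$\supp\mu\times\supp\nu$. Iterating and evaluating at $\eta_g$, we get
$\xi\chi(\lambda(g))\in n\theta+2\pi\mathbb Z$ for loxodromic
$g\in(\supp\mu)^n$. This contradicts \textbf{P4}.
\end{proof}

For $(\eta,\zeta)$ in the open orbit, choose $k\in\mathbf K$ with $kP=\eta$.
There is a unique $v\in\mathbf N$ with $kvP^-=\zeta$. The element
$\mathbf c(\eta,\zeta)=kv$ is determined up to right multiplication by
$\mathbf M$. In each of finitely many charts it can be chosen smooth and
semi-algebraic. By the \L ojasiewicz inequality, $\mathbf c$, $\mathbf c^{-1}$
and the first derivatives of $\mathbf c$ are then bounded by
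$C\delta(\eta,\zeta)^{-C}$. Put $\mathbf c_n=\mathbf c(\eta_n,\zeta_n)$.

\begin{lemma}\label{conj}
We have
$\mathbf c_n^{-1}g_n\mathbf c_{n-1}\in\mathbf M\exp\rho(g_n,\eta_{n-1})$ and
$\P(\|\mathbf c_n\|+\|\mathbf c_n^{-1}\|>t)\le Ct^{-c}$.
\end{lemma}

\begin{proof}
The element $\mathbf c_n^{-1}g_n\mathbf c_{n-1}$ fixes both $P$ and $P^-$, so it
lies in $\mathbf M\exp(\fa)$. Since $\mathbf c_{n-1}$ and $\mathbf c_n$ lie in
$\mathbf{KN}$, its $\fa$-component is $\rho(g_n,\eta_{n-1})$. The tail bound
follows from \textbf{M3}.
\end{proof}

\section{Martingale approximation}

The first lemma is the device of \cite[Section 4]{GLP}, which goes back to
Gordin. We apply it to an arbitrary weight.

\begin{lemma}\label{mart}
For every weight $\chi'$ and every initial flag there is a martingale $M_n$ with
$M_0=0$ and bounded increments such that
\[
\sup_n\Bigl|\sum_{k=1}^n\chi'\bigl(\rho(g_k,\eta_{k-1})-\gamma\bigr)-M_n\Bigr|\le C .
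\]
\end{lemma}

\begin{proof}
The function $f(\eta)=\int\chi'(\rho(g,\eta)-\gamma)\,\mu(dg)$ is Lipschitz and
$\nu(f)=0$. By \textbf{M1}, the series $\theta=\sum_{k\ge0}\mathbf P^kf$
converges in H\"older norm and solves $\theta-\mathbf P\theta=f$. Define $M_n$ by
adding $\theta(\eta_n)-\theta(\eta_0)$ to the sum in the statement.
\end{proof}

In the rest of this section we assume \textbf{P1--P4}. For $x,y,h\ge1$ let
\begin{gather*}
t_y^+=\min\{n:S_n>y\},\qquad t_x^-=\min\{n:S_n\le-x\},\\
\tau(h)=\min\{n:S_n-\min_{0\le k\le n}S_k\ge h\}.
\end{gather*}

\begin{lemma}\label{exit}
The following hold for $S$ and for $-S$, uniformly in the initial flag.

\noindent 1. $\E\,\tau(h)\sim h^2/\sigma^2$ as $h\to\infty$, and
$\P(\tau(h)>kh^2)\le Ce^{-ck}$.

\noindent 2. $\displaystyle\Bigl|\P(t_x^-<t_y^+)-\frac y{x+y}\Bigr|\le\frac C{x+y}$.
\end{lemma}

\begin{proof}
Let $M_n$ be the martingale of Lemma \ref{mart} for $\chi$. The conditional
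variance of $M_{n+1}-M_n$ is a H\"older function of $\eta_n$ with $\nu$-mean
$\sigma^2$. By \textbf{M1}, its time averages tend to $\sigma^2$ in $L^2$,
uniformly in the initial flag. The martingale invariance principle
\cite[Chapter 4]{HH} therefore applies along any sequence of initial flags. It
shows that $\sigma^2\tau(h)/h^2$ converges in law to the time at which reflected
Brownian motion hits $1$, and this time has mean $1$. It also gives
$\P(\tau(h)\le Ch^2)\ge1/2$. The Markov property then yields the tail bound,
hence uniform integrability. This proves the first claim.

In particular $t=t_x^-\wedge t_y^+$ is finite. The stopped martingale is
bounded, so $\E M_t=0$. Moreover $M_t$ is within $C$ of $-x$ when $t=t_x^-$, and
within $C$ of $y$ when $t=t_y^+$. The second claim follows.
\end{proof}

The quantity $y+O(1)$ that appears in the second claim plays the role of the
harmonic function of \cite{GLP}.

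We now fix the scales used below:
\begin{equation}\label{scales}
\Delta=\Gamma^{1/4},\quad h=\Gamma-\Delta,\quad q=\Gamma^{1/100},\quad
\ell=\lceil q^2\rceil,\quad L=\lfloor\Gamma^{10}\rfloor .
\end{equation}
Put $\tau_0=0$. For odd $j$ let
\[
\tau_j=\min\{n>\tau_{j-1}:S_n-\min_{\tau_{j-1}\le k\le n}S_k\ge h\},
\]
and let $x_j$ be the first point of $[\tau_{j-1},\tau_j]$ at which $S$ attains
its minimum on that interval. For even $j$ make the same definitions with $-S$.
Then $x_j<\tau_j\le x_{j+1}$. We call $[x_j,x_{j+1}]$ the $j$-th \emph{slope} and
$R_j=|S_{x_{j+1}}-S_{\tau_j}|$ its \emph{excess}.

For odd $j$ the definitions give
\begin{equation}\label{slope}
\begin{gathered}
S_{x_j}\le S_n\le S_{x_{j+1}}\quad\text{and}\quad S_n-S_{n'}<h
\qquad\text{for }x_j\le n\le n'\le x_{j+1},\\
h+R_j\le S_{x_{j+1}}-S_{x_j}\le h+R_j+C .
\end{gathered}
\end{equation}
Indeed, $S_{x_j}\le S_n<S_{x_j}+h\le S_{\tau_j}$ on $[x_j,\tau_j)$, and no fall
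of size $h$ occurs on $[\tau_j,x_{j+1}]$. For even $j$ the same holds for $-S$.

\begin{lemma}\label{count}
Let $N_L=\#\{j\ge0:\tau_j\le L\}$, and let $D_L$ be the number of $j\ge1$ such
that $\tau_j\le L$, $R_j\le2\Delta$ and $R_{j+1}\le2\Delta$. Then
\[
\E N_L\sim\sigma^2L\,\Gamma^{-2},\qquad\E D_L=o(L\,\Gamma^{-3}).
\]
Outside a negligible event, $\tau_{j+1}-\tau_j\le\Gamma^3$ whenever $\tau_j\le L$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{exit}, and so does
$\E\tau_{N_L}\sim L$. On the other hand,
\[
\E\tau_{N_L}=\sum_j\E(\tau_{j+1}-\tau_j;\ \tau_j\le L)\sim h^2\sigma^{-2}\,\E N_L .
\]
If $j$ is odd and $R_j\le2\Delta$, then after time $\tau_j$ the walk
$S-S_{\tau_j}$ reaches $(-\infty,2\Delta-h]$ before exceeding $2\Delta$. Thus
$\P(R_j\le2\Delta\mid\cF_{\tau_j})\le C\Delta/h$, and likewise for even $j$.
Since $R_j$ is $\cF_{\tau_{j+1}}$-measurable, we get
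$\E D_L\le C(\Delta/h)^2\,\E N_L=O(L\,\Gamma^{-7/2})$.
\end{proof}

\section{Reduction to the slopes of the Markov walk}

We repeatedly use two forms of the min--max principle. A Hermitian perturbation
of rank $r$ changes the number of eigenvalues in an interval by at most $2r$. A
perturbation of norm $s$ moves each eigenvalue by at most $s$. Cutting a long
strip into pieces of $L$ cells, we deduce from the first that
\begin{equation}\label{finite}
|L\,\cN(I)-\E\,n(H_L,I)|\le C
\end{equation}
for all $L$ and all intervals $I$.

\subsection{The Green function at energy zero}
In this subsection we assume \textbf{P1}, \textbf{P2}, and either \textbf{P3} or
that no exponent vanishes. The parameters $L,q\ge1$ are arbitrary here.

Call a weight $\chi'$ \emph{stable} if $\chi'(\gamma)<0$. Let $\mathcal V^+$ be
the sum of the stable weight spaces and, under \textbf{P3}, of the weight space
of $\chi$. Let $\mathcal V^-$ be the sum of the other weight spaces. Two weight
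spaces are $\cJ$-orthogonal unless their weights are opposite, so $\mathcal V^+$
and $\mathcal V^-$ are isotropic.

Attach the splitting $\mathbf c_n\mathcal V^+\oplus\mathbf c_n\mathcal V^-$ to
the layer $pn$, and transport it to the other layers by the matrices $T_k$. This
is consistent by Lemma \ref{conj}. Let $\Pi_k^\pm$ be the corresponding
projections. Let $T(k,l)=T_k\cdots T_{l+1}$ for $k\ge l$, and
$T(l,k)=T(k,l)^{-1}$. Let $\pi:\K^{2d}\to\K^d$ be the projection on the second
component. Define
\[
\cG(k,l)=\begin{cases}
-\pi\,T(k,l)\,\Pi_l^+\cJ\pi^*,&k\ge l,\\
\phantom{-}\pi\,T(k,l)\,\Pi_l^-\cJ\pi^*,&k\le l .
\end{cases}
\]
The two formulas agree for $k=l$, because $\pi\cJ\pi^*=0$. Let $\cG_L$ be the
restriction of this kernel to the cells $1,\dots,L$.

\begin{lemma}\label{inverse}
The matrix $\cG_L$ is Hermitian. Let $\cG_L'$ be the sum of $\cG_L$ and the
orthogonal projection on its kernel. Then $\cG_L'-\cG_L$ has rank at most $2d$,
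and $H_L-(\cG_L')^{-1}$ has rank at most $4d$.
\end{lemma}

\begin{proof}
Isotropy gives $\cJ(\Pi_l^+)^*=\Pi_l^-\cJ$, and we also have
$\cJ T(k,l)^*=T(l,k)\cJ$. Hence $\cG(k,l)^*=\cG(l,k)$.

With $\Phi_k=(A_{k+1}\psi_{k+1},\psi_k)$, the equation $H\psi=f$ is equivalent
to $\Phi_k=T_k\Phi_{k-1}-\cJ\pi^*f_k$. It follows that $H\cG=1$ entrywise. Thus
$H_L\cG_L-1$ has non-zero rows only in the two boundary layers, and its rank is
at most $2d$. In particular $\dim\ker\cG_L\le2d$. Finally,
$H_L-(\cG_L')^{-1}=(H_L\cG_L'-1)(\cG_L')^{-1}$.
\end{proof}

Under \textbf{P3}, choose vectors $e_\pm$ of weights $\pm\chi$ with
$e_-^*\cJ e_+=1$. Consider the two solutions of $H\psi=0$ for which
$\Phi_0=\mathbf c_0e_+$ and $\Phi_0=\mathbf c_0e_-$. Denote their restrictions
to the cell $n$ by $u_n\in\K^{pd}$ and $w_n\in\K^{pd}$, respectively.

The restriction of a solution to the cell $n$ is $\Lambda_n\Phi_{pn}$, where the
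matrix $\Lambda_n$ depends only on $\omega_n$. Two consecutive layers determine
a solution and $p\ge2$, so $|\Lambda_nv|/|v|$ is bounded above and below. The
compact group $\mathbf M$ multiplies $e_\pm$ by scalars of modulus one.
Therefore Lemma \ref{conj} gives
\begin{equation}\label{uw}
|u_n|=e^{S_n}a_n,\quad|w_n|=e^{-S_n}b_n,\qquad
a_n=|\Lambda_n\mathbf c_ne_+|,\quad b_n=|\Lambda_n\mathbf c_ne_-| .
\end{equation}
Let $K$ be the block matrix with entries $K(m,n)=u_mw_n^*\mathbf 1_{\{n<m\}}$ for
$1\le m,n\le L$. If no exponent vanishes, put $K=0$.

\begin{lemma}\label{central}
Outside an event of probability at most $CLe^{-cq}$, we have
$\|\cG_L-K-K^*\|\le CLe^{3q}$.
\end{lemma}

\begin{proof}
By Lemma \ref{mart} and Azuma's inequality, for each stable $\chi'$ and each $n$,
\[
\P\Bigl(\sup_{m>n}\sum_{n<k\le m}\chi'(\rho(g_k,\eta_{k-1}))>q\Bigr)\le Ce^{-cq}.
\]
We exclude these events for $n\le L$. By Lemma \ref{conj} we may also suppose
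that $\|\mathbf c_n^{\pm1}\|\le e^q$ for $0\le n\le L$. Then the diagonal blocks
of $\cG_L$ have norm at most $Ce^{2q}$. The stable weight spaces contribute at
most $Ce^{3q}$ to the norm of each block below the diagonal.

Under \textbf{P3}, let $U_l$ and $W_l$ be the vectors $\Phi_l$ of our two
solutions. Then $W_l^*\cJ U_l=1$, and the remaining part of $\Pi_l^+$ is
$U_lW_l^*\cJ$. Its contribution to $\cG(k,l)$ for $k>l$ is
$(\pi U_k)(\pi W_l)^*$, which produces $K$. The blocks above the diagonal are
obtained by taking adjoints.
\end{proof}

\subsection{The chain of slopes}
Assume \textbf{P1--P4} and return to the scales \eqref{scales}. For $j\ge2$ let
$B_j=(x_{j-1},x_{j+1}]$. Let $z_j$ be the restriction to $B_j$ of $u$ if $j$ is
even, and of $w$ if $j$ is odd. Set
\[
Z_j=\|z_j\|,\qquad Y_j=\log(Z_jZ_{j+1}).
\]
We call $Y_j$ the \emph{height} of the $j$-th slope.

The factors $a_n$ and $b_n$ depend on the whole sequence $\omega$, so we
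approximate them. Define $\tilde a_n$ and $\tilde b_n$ by \eqref{uw}, keeping
only $\ell$ matrices in each product in \eqref{flags}, and truncating the results
to $[e^{-q},e^q]$. If the two flags obtained are not in the open orbit, use the
value $1$. These variables depend only on
$\omega_{n-\ell+1},\dots,\omega_{n+\ell}$.

Outside a negligible event, \textbf{M1} shows that the flags have been changed
by at most $e^{-c\ell}$, and \textbf{M3} shows that
$\delta(\eta_n,\zeta_n)\ge e^{-\sqrt q}$. The bounds on $\mathbf c$ and its
derivatives then give, for all $1\le n\le L$,
\begin{equation}\label{good}
|\log a_n|,\ |\log b_n|\le q,\qquad
|\log(a_n/\tilde a_n)|,\ |\log(b_n/\tilde b_n)|\le e^{-q}.
\end{equation}
Define $\tilde Z_j$ and $\tilde Y_j$ like $Z_j$ and $Y_j$, with
$\tilde a_n,\tilde b_n$ in place of $a_n,b_n$ in \eqref{uw}.

For an interval $I=[s,t]$ write $I^{\kappa}=[s-\kappa,t+\kappa]$, and put
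\[
\mathfrak n(I)=\#\{j\ge3:\ \tau_j\le L,\ \tilde Y_j-\Gamma\in I\}.
\]

\begin{proposition}\label{reduction}
Fix a compact interval $I$ and $\kappa>0$. Outside a negligible event,
\[
\mathfrak n(I^{-\kappa})-C(\Gamma^3+D_L)\le n(H_L,e^{-\Gamma-I})
\le\mathfrak n(I^{\kappa})+C(\Gamma^3+D_L).
\]
The same bounds hold for $n(H_L,-e^{-\Gamma-I})$.
\end{proposition}

\begin{proof}
We work on the event where \eqref{good}, the bound of Lemma \ref{central} and the
last assertion of Lemma \ref{count} hold. Let $j_*$ be the largest even $j$ with
$\tau_{j+1}\le L$. At most $C\Gamma^3$ of the $L$ cells lie outside
$(x_3,x_{j_*}]$. By \eqref{slope} and \eqref{good},
\begin{equation}\label{Ylow}
Y_j\ge h+R_j-2q,\qquad|Y_j-\tilde Y_j|\le2e^{-q}\qquad(3\le j<j_*).
\end{equation}

\emph{Step 1: one vector for each extremum.} Let $\tilde K=\sum z_jz_i^*$, where
the sum is over odd $i$ and even $j$ with $3\le i<j\le j_*$. Take
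$m,n\in(x_3,x_{j_*}]$, with $n\in B_i$, $i$ odd, and $m\in B_j$, $j$ even. Then
$\tilde K(m,n)=u_mw_n^*\mathbf 1_{\{i<j\}}$. This differs from $K(m,n)$ in only
two cases.

If $i<j$ and $m\le n$, then $x_{j-1}<m\le n\le x_{i+1}$. So $j=i+1$, and both
points lie on the rising slope $i$. If $i>j$ and $n<m$, then
$x_{i-1}<n<m\le x_{j+1}$. So $i=j+1$, and both points lie on the falling slope
$j$. In both cases $S_m-S_n<h$ by \eqref{slope}, and so
$|u_m||w_n|\le e^{h+2q}$.

Together with Lemma \ref{central}, this shows that $\cG_L-\tilde K-\tilde K^*$ is
the sum of a Hermitian matrix of rank at most $C\Gamma^3$ and one of norm at most
$CLe^{h+2q}=o(e^\Gamma)$.

\emph{Step 2: orthogonalization.} Let $\Xi$ be the matrix with columns $z_j/Z_j$,
$3\le j\le j_*$. Then $\tilde K+\tilde K^*=\Xi\,\mathsf F\,\Xi^*$, where
$\mathsf F$ is the real symmetric matrix with
$\mathsf F_{ij}=\mathsf F_{ji}=Z_iZ_j$ for $i$ odd, $j$ even and $i<j$, and with
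all other entries zero.

Columns of $\Xi$ whose indices differ by at least two have disjoint supports.
For neighbouring columns,
\[
\frac{|z_j^*z_{j+1}|}{Z_jZ_{j+1}}\le e^{-Y_j}\sum_{n\le L}a_nb_n\le Le^{4q-h}.
\]
Thus $\|\Xi^*\Xi-1\|=o(1)$. The non-zero eigenvalues of $\tilde K+\tilde K^*$ are
those of $(\Xi^*\Xi)^{1/2}\mathsf F(\Xi^*\Xi)^{1/2}$. By Ostrowski's theorem
\cite[Theorem 4.5.9]{HJ}, which is a consequence of the min--max principle, they
are the eigenvalues of $\mathsf F$ multiplied by factors $1+o(1)$, uniformly.

\emph{Step 3: inversion.} The even--odd block of $\mathsf F$ is a triangular
matrix of ones, multiplied by a diagonal matrix on each side. Its inverse is
bidiagonal. It follows that $\mathsf F^{-1}$ is tridiagonal, with zero diagonal
and with entries $\pm e^{-Y_j}$ in the positions $(j,j+1)$ and $(j+1,j)$.

Delete the entries with $R_j>2\Delta$. By \eqref{Ylow} this is a perturbation of
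norm at most $2e^{-\Gamma-\Delta+2q}=o(e^{-\Gamma})$, and no deleted entry has
$Y_j-\Gamma\in I^\kappa$. Next delete each remaining entry that is adjacent to
another remaining entry. This removes at most $2D_L$ values of $j$, so it is a
perturbation of rank at most $4D_L$. What is left is a direct sum of zeros and of
$2\times2$ blocks with eigenvalues $\pm e^{-Y_j}$.

By Lemma \ref{inverse}, $n(H_L,\pm e^{-\Gamma-I})$ differs from
$n(\cG_L,\pm e^{\Gamma+I})$ by at most $C$. The three steps now give the result,
with $Y_j$ in place of $\tilde Y_j$ and with $j$ restricted to $j<j_*$. By
\eqref{Ylow} we may replace $Y_j$ by $\tilde Y_j$. At most three indices
$j\ge j_*$ satisfy $\tau_j\le L$.
\end{proof}

\section{Local limit theorem for the heights}

\begin{proposition}\label{local}
Assume \textbf{P1--P4} and let $I$ be a compact interval. Uniformly in $j\ge3$
and on the event $\{\tau_j\le L\}$,
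\[
\P(\tilde Y_j-\Gamma\in I\mid\cF_{\tau_j})=\frac{|I|+o(1)}\Gamma .
\]
\end{proposition}

\begin{proof}
We treat odd $j$. For even $j$, exchange $\chi$ with $-\chi$ and $u$ with $w$.
Shift time and space so that $\tau_j=0$ and $S_0=0$. This multiplies $\tilde Z_j$
and $\tilde Z_{j+1}$ by reciprocal factors and leaves $\tilde Y_j$ unchanged. All
probabilities below are conditional on $\cF_0$, and all estimates are uniform.

\emph{Step 1: a substitute for the height.} Put
\[
X=\frac12\log\sum_{x_{j-1}<n\le-\ell}e^{-2S_n}\tilde b_n^2 .
\]
This variable is $\cF_0$-measurable. The sum has at most $L$ terms, and it
contains the term $n=x_j$ because $x_j\le-h/C$. Hence $X=h+O(q)$ by
\eqref{slope}.

Let $n_1=\lfloor\Gamma^{1/5}\rfloor$ and $n_2=n_1+\ell$. For large $\Gamma$ we
have $|S_n|\le\Delta/10$ whenever $|n|\le n_2$. Restart the flag at time $n_1$ by
setting $\hat\eta_k=g_k\cdots g_{n_1+1}\eta_*$, and define
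\begin{gather*}
\hat S_n=\sum_{n_2<k\le n}\chi(\rho(g_k,\hat\eta_{k-1})),\qquad
\hat t=\min\{n>n_2:\hat S_n\le-h+2\Delta\},\\
Y'=\frac12\log\sum_{n_2<n\le\hat t}e^{2\hat S_n}\tilde a_n^2,\qquad
Y^*=X+S_{n_2}+Y' .
\end{gather*}
The variable $Y'$ depends only on the cells after $n_1$.

Write $t_1=t^-_{h-4\Delta}$ and $t_2=t^-_{h+\Delta}$. By \textbf{M1} and Lemma
\ref{exit}, outside a negligible event we have
\begin{equation}\label{good2}
\sup_{n\ge n_2}|S_n-S_{n_2}-\hat S_n|\le e^{-q},\qquad
t_2\wedge t^+_{3\Delta}\le\Gamma^3,\qquad\tau_{j+2}\le2\Gamma^3 .
\end{equation}
On this event $n_2<t_1\le\hat t\le t_2$.

\emph{Step 2: the law of $Y^*$ at resolution $q$.} Let
$S^*=\max_{n_2<n\le\hat t}S_n$, and let $\Delta/2\le y\le2\Delta$. On the event
\eqref{good2},
\[
\{t_2<t_y^+\}\subset\{S^*\le y\}\subset\{t_1<t_y^+\}.
\]
Since $\Delta^2\le h$, Lemma \ref{exit} gives $\P(S^*\le y)=(y+O(1))/h$. On the
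event \eqref{good2} we also have $Y^*\ge h+S^*-Cq$. If in addition
$S^*\le3\Delta$, then $\hat t\le\Gamma^3$ and $Y^*\le h+S^*+Cq$. Therefore the law
$\vartheta$ of $Y^*-\Gamma$ satisfies
\begin{equation}\label{coarse}
\vartheta((-\infty,x])=\frac{x+\Delta+O(q)}h,\qquad|x|\le\Delta/4 .
\end{equation}

\emph{Step 3: the law of $Y^*$ at resolution $1$.} Condition on the cells after
$n_1$. They determine $Y'$ and the function
\[
f_\xi(\eta)=\exp\bigl(i\xi\chi(\rho(g_{n_2}\cdots g_{n_1+1},\eta))\bigr),
\]
whose H\"older norm is at most $(1+|\xi|)e^{C\ell}$. We obtain
\[
\E e^{i\xi Y^*}=e^{i\xi X}\,\E\bigl(e^{i\xi Y'}\,(\mathbf P_\xi^{n_1}f_\xi)(\eta_0)\bigr).
\]
Put $r=\Gamma^{1/12}$. For $|\xi|\ge1/r$, the product $n_1\xi^2$ is at least
$c\,\Gamma^{1/30}$, whereas $\ell=O(\Gamma^{1/50})$. By Lemma \ref{twist}, for
each fixed $R$ the Fourier transform of $\vartheta$ is negligible on
$1/r\le|\xi|\le R$.

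Let $\varphi$ be a Schwartz function whose Fourier transform has compact support.
Fix a Schwartz function $\beta$ whose Fourier transform equals $1$ on $[-1,1]$.
Put $\beta_r(x)=r^{-1}\beta(x/r)$ and $\varphi_r=\varphi*\beta_r$. The Fourier
transform of $\varphi-\varphi_r$ is bounded and supported in a set
$1/r\le|\xi|\le R$. Hence $\vartheta(\varphi)-\vartheta(\varphi_r)$ is
negligible.

On $|x|\ge\Delta/4$, both the supremum and the integral of $|\varphi_r|$ are
negligible. Also $\int\varphi_r=\int\varphi$ and $\int|\varphi_r'|=O(1/r)$.
Integrating by parts in \eqref{coarse}, we find
\[
h\,\vartheta(\varphi)=\int\varphi(x)\,dx+O(q/r)=\int\varphi(x)\,dx+o(1).
\]
The indicator of a compact interval lies between two such functions $\varphi$
whose integrals are arbitrarily close. Consequently, for every compact interval
$I$,
\begin{equation}\label{fine}
\P(Y^*-\Gamma\in I)=\frac{|I|+o(1)}h .
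\end{equation}

\emph{Step 4: comparison of $\tilde Y_j$ with $Y^*$.} Let
\[
\mathcal A=\{t_1<t^+_{3\Delta}\},\qquad
\mathcal B=\mathcal A\cap\bigl\{\max_{t_1\le n\le t_2}S_n>-h/2\bigr\}.
\]
Two applications of Lemma \ref{exit}, at time $0$ and at time $t_1$, give
$\P(\mathcal B)\le C(\Delta/h)^2=o(1/\Gamma)$. We claim that on the event
\eqref{good2} and outside $\mathcal B$, if one of $\tilde Y_j$ and $Y^*$ is
within a fixed distance of $\Gamma$, then $\tilde Y_j-Y^*=o(1)$. By \eqref{fine},
this claim proves the proposition.

Suppose first that $\mathcal A$ fails. Then the walk exceeds $3\Delta$ before it
has made a fall of size $h$, and it does so between the times $n_2$ and $\hat t$.
Thus $R_j>3\Delta$ and $S^*>3\Delta$. Both $\tilde Y_j$ and $Y^*$ then exceed
$\Gamma+\Delta$, and there is nothing to prove.

Now suppose that $\mathcal A\smallsetminus\mathcal B$ occurs. Up to time $t_1$
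all falls are smaller than $h$, and by time $t_2$ a fall of size $h$ has
occurred. Also $S_n\le-h/2$ on $[t_1,t_2]$. Hence
\[
x_{j+1}<t_1<\tau_{j+1}\le t_2\le\Gamma^3 .
\]
The terms of $\tilde Z_j^2$ that are not included in $e^{2X}$ have
$-\ell<n\le x_{j+1}$, and therefore $S_n>-h+4\Delta$. Their sum is at most
$C\Gamma^3e^{2h-8\Delta+2q}$. It follows that $\log\tilde Z_j=X+o(1)$.

The set $B_{j+1}=(x_j,x_{j+2}]$ contains $(n_2,t_1]$. At its other points we
have $S_n\le\Delta/10$. For $n\le n_2$ this follows from \eqref{slope} and Step
1. For $t_1<n\le t_2$ it holds because $\mathcal B$ fails. For
$t_2<n\le x_{j+2}$, both $t_2$ and $n$ lie on the falling slope $j+1$, so that
$S_n<S_{t_2}+h\le-\Delta$. Put $\Sigma=\sum_{n_2<n\le t_1}e^{2S_n}\tilde a_n^2$.
Using \eqref{good2} for the second identity, we obtain
\[
\tilde Z_{j+1}^2=\Sigma+O(e^{\Delta/4}),\qquad
e^{2(S_{n_2}+Y')}=(1+o(1))\,\Sigma+O(e^{\Delta/4}).
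\]
If $\tilde Y_j$ or $Y^*$ equals $\Gamma+O(1)$, then the corresponding left-hand
side equals $e^{2\Delta+O(q)}$. In that case $\Sigma$ dominates both right-hand
sides, and the claim follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{holder}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be a compact interval. By Proposition \ref{local} and Lemma \ref{count},
\begin{align*}
\E\,\mathfrak n(I)
&=\sum_{j\ge3}\E\bigl(\P(\tilde Y_j-\Gamma\in I\mid\cF_{\tau_j});\ \tau_j\le L\bigr)\\
&=(\sigma^2|I|+o(1))\,L\,\Gamma^{-3}.
\end{align*}
Take expectations in Proposition \ref{reduction}. Both $\Gamma^3$ and $\E D_L$
are $o(L\,\Gamma^{-3})$. The excluded event contributes a negligible amount,
because all the counts are at most $CL$. Using \eqref{finite} and then letting
$\kappa\to0$, we obtain
\[
\lim_{\Gamma\to\infty}\Gamma^3\,\cN(\pm e^{-\Gamma-I})=\sigma^2|I| .
\]
It remains to choose $I=[-\log b,-\log a]$.
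\end{proof}

\begin{proof}[Proof of Corollary \ref{heat}]
By monotonicity, Theorem \ref{main} also holds for half-open intervals. Summing
over $(e^{-\Gamma-k-1},e^{-\Gamma-k}]$, $k\ge0$, gives the first formula.

For the second, the part of the integral over $|E|\ge\sqrt T$ is
$o(|\log T|^{-3})$. In the remaining region, the set $\{e^kT\le|E|<e^{k+1}T\}$
has mass at most $C|\log T|^{-3}$, and the integrand on it is at most
$Ce^{-2|k|}$. By Theorem \ref{main} and dominated convergence, the integral
multiplied by $|\log T|^3$ tends to
$2\sigma^2\int_0^\infty y\cosh^{-2}y\,dy=2\sigma^2\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Apply Lemma \ref{central} with $K=0$, $q=\Gamma/5$ and
$L=\lfloor e^{c'\Gamma}\rfloor$, where $c'>0$ is small. Outside an event of
probability at most $Ce^{-c\Gamma}$ we have $\|\cG_L'\|<e^\Gamma$. By Lemma
\ref{inverse}, $H_L$ then has at most $C$ eigenvalues in
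$[-e^{-\Gamma},e^{-\Gamma}]$. Now \eqref{finite} bounds the mass of this interval
by $C/L+Ce^{-c\Gamma}$.
\end{proof}

\section{Appendix}

\subsection{The five symmetry classes}
Take $p=2$. If $V_k=0$, then
\[
g_1=-\operatorname{diag}(A_2^*A_1^{-1},\,A_2^{-1}A_1^*)
\]
belongs to the chiral group $GL_d(\K)$. The three choices of $\K$ give the
classes BDI, AIII and CII.

For class D let $\K=\mathbb C$, $A_k=\mathsf A_k\mathbf i$ and
$V_k=\mathsf V_k\mathbf i$, with real matrices $\mathsf A_k,\mathsf V_k$. For
class DIII let $\K=\mathbb H$, $A_k=\mathsf A_k\mathbf j$ and
$V_k=\mathsf V_k\mathbf j$, with complex matrices $\mathsf A_k,\mathsf V_k$. In
both cases $\mathsf V_k^{\mathsf T}=-\mathsf V_k$. Conjugation by
$\operatorname{diag}(1,\mathbf i)$, respectively
$\operatorname{diag}(1,\mathbf j)$, turns $T_k$ into
\[
\begin{pmatrix}-\mathsf V_k\mathsf A_k^{-1}&\mathsf A_k^{\mathsf T}\\
\mathsf A_k^{-1}&0\end{pmatrix}.
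\]
This matrix preserves the symmetric bilinear form
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and has determinant
$(-1)^d$. So $g_1$ lies in $SO(d,d)$, respectively $SO(2d,\mathbb C)$.

\begin{proof}[Proof of Theorem \ref{classes}]
Each of the five groups is Zariski connected and reductive. Its weights on
$\K^{2d}$ are the coordinate forms $\pm\chi_1,\dots,\pm\chi_d$ on $\fa=\R^d$,
each of multiplicity one. For $d\ge2$ none of them vanishes identically on
$\fa\cap[\mathfrak g,\mathfrak g]$. By \textbf{M2}, we have
$\gamma_1>\dots>\gamma_d$ for the chiral groups, and
$\gamma_1>\dots>\gamma_{d-1}>|\gamma_d|$ for the other two. So at most one
$\gamma_i$ vanishes. If one does, \textbf{P3} holds, and \textbf{P4} follows from
Lemma \ref{auto}. If none does, Theorem \ref{holder} applies.
\end{proof}

\subsection{The random hopping model}
\begin{proof}[Proof of Theorem \ref{strip}]
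Here $\K=\R$, the matrix $A_k$ is diagonal and positive, and $V_k$ is tridiagonal
with zero diagonal. A direct computation gives
\begin{equation}\label{factor}
g_1=-\begin{pmatrix}1&-V_2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\A_2^{-1}V_1A_2^{-1}&1\end{pmatrix}
\begin{pmatrix}A_2A_1^{-1}&0\\0&A_2^{-1}A_1\end{pmatrix}.
\end{equation}
Let $(\mathbf e_i)$ be the standard basis of $\R^d$. Let $\mathcal E$ be spanned
by the vectors $(\mathbf e_i,0)$ with $i$ odd and $(0,\mathbf e_i)$ with $i$
even. Let $\mathcal E'$ be spanned by the remaining basis vectors. Both spaces
are isotropic, and both are invariant under each factor in \eqref{factor}. They
are in duality through $\cJ$. Thus $G$ is a subgroup of the chiral group
$GL(\mathcal E)=GL_d(\R)$.

Denote the matrix units by $E_{ij}$. On $\mathcal E$, the first factor in
\eqref{factor} has the form $1+\sum s_{ij}E_{ij}$, with $i$ odd and $|i-j|=1$.
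The second has the same form with $i$ even. In each factor, the coefficients
$s_{ij}$ correspond bijectively to the edges within one layer.

Take two matrices $g,g'\in\supp\mu$ whose weights differ on just one edge of
layer $2$. Then $g'g^{-1}=1+sE_{ij}$ with $s\ne0$. The Zariski closure of a
semigroup of invertible matrices is a group, so $G$ contains $1+\R E_{ij}$ for
all odd $i$ and $|i-j|=1$. We can therefore remove the first factor in
\eqref{factor} without leaving $G$. Repeating the argument with layer $1$, we get
the same conclusion for even $i$. These subgroups generate $SL_d(\R)$. The
weights in $A_1$ and $A_2$ are non-constant, so the determinant on $\mathcal E$
takes a value of modulus different from $1$. Hence $G=GL_d(\R)$.

Let $\gamma_1>\dots>\gamma_d$ be the exponents on $\mathcal E$. Those on
$\mathcal E'$ are their negatives. The matrix $T_1$ maps $\mathcal E$ onto
$\mathcal E'$, and the sequence $(T_k)$ is i.i.d. The identity
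\[
(T_{2n+1}\cdots T_2)\,T_1=T_{2n+1}\,(T_{2n}\cdots T_1)
\]
therefore shows that the exponents on $\mathcal E$ and on $\mathcal E'$ coincide.
This means that $\gamma_i=-\gamma_{d+1-i}$. The $\gamma_i$ are distinct, so one
of them vanishes if and only if $d$ is odd. For $d\ge2$ the result now follows
from Theorem \ref{classes}.

For $d=1$ the flag variety is a point, and the increments of $S_n$ are i.i.d.\
with the law of $\log A_2-\log A_1$. This gives the value of $\sigma^2$. It also
shows that \textbf{P4} holds when the law of $\log A_1$ is non-lattice.
\end{proof}

\end{document}
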